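\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{thm}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{defn}[proposition]{Definition}
\newtheorem{convention}[proposition]{Convention}
\newtheorem{claim}[proposition]{Claim}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\done}[1]{\par\hfill $\square$ (#1)\par\bigskip}

\begin{document}

\begin{center}
{\Large \bf Nonregular ultrafilters and the core model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $\lambda^+$ carry a uniform ultrafilter which is not $(\lambda,\lambda^+)$-regular. We show that (a) if $\lambda^{\aleph_0}=\lambda$, then there is an inner model with a Woodin cardinal, and (b) for every $\lambda$, including $\lambda=\omega$, there is an inner model with a cardinal $\mu$ of Mitchell order $\mu^{++}$.
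\end{abstract}

\section{Nonregular ultrafilters.}

This paper is about the large cardinal strength of nonregular ultrafilters on successor cardinals.

\begin{defn}
(Cf.~\cite{kanamori}, \cite{cox}.) Let $\lambda$ be an infinite cardinal, and let $U$ be a uniform ultrafilter on $\lambda^+$. We call $U$ {\em $(\lambda,\lambda^+)$-regular} if there are $\lambda^+$ many sets in $U$ any $\lambda$ of which have empty intersection. Otherwise $U$ is {\em fully nonregular}. We call $U$ {\em weakly normal} if every regressive function on $\lambda^+$ is bounded on a set in $U$.
\end{defn}

For $\lambda=\omega$, ``fully nonregular'' just means ``nonregular.'' We shall start from the following result of Kanamori and Ketonen.

\begin{lemma}\label{KK}
(Cf.~\cite{kanamori}, \cite{ketonen}.) If $\lambda^+$ carries a fully nonregular ultrafilter, then $\lambda$ is regular, and there is a weakly normal ultrafilter on $\lambda^+$ which contains $\{\alpha \colon \cf(\alpha)=\lambda\}$ and all clubs.
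\end{lemma}

Foreman, Magidor and Shelah \cite{FMS} obtained fully nonregular ultrafilters on successors of regular cardinals from huge cardinals. For $\omega_1$, infinitely many Woodin cardinals are enough (cf.~\cite{woodin}, \cite{huberich}). The lower bounds have remained among the measurable cardinals. After work of Ketonen \cite{ketonen} and of Donder, Jensen and Koppelberg \cite{DJK}, Deiser and Donder \cite{DD} reached an inaccessible stationary limit of measurable cardinals for $\omega_1$. For $\omega_2$, Cox \cite{cox} reached measurable cardinals of high Mitchell order, short of $o(\mu)=\mu^{++}$. These are the best bounds known to us. They leave open whether a fully nonregular ultrafilter can exist, even under {\sf GCH}, when there is no inner model with a Woodin cardinal.

Our results are as follows.

\begin{thm}\label{thm1}
Suppose that $\lambda^{\aleph_0}=\lambda$ and that $\lambda^+$ carries a fully nonregular ultrafilter. Then there is an inner model with a Woodin cardinal.
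\end{thm}

\begin{thm}\label{thm2}
Suppose that some successor cardinal, for instance $\omega_1$, carries a fully nonregular ultrafilter. Then there is an inner model with a cardinal $\mu$ such that $o(\mu)=\mu^{++}$.
\end{thm}

Under {\sf GCH}, Theorem \ref{thm1} settles the question for all successor cardinals other than $\omega_1$. It also applies outright to a uniform ultrafilter $U$ on $\omega_2$ with $|\omega^{\omega_2}/U|=\aleph_1$, such as the one of \cite{foreman}, because such a $U$ is fully nonregular and its existence implies {\sf CH}. We do not obtain a Woodin cardinal in the case of $\omega_1$, and we do not claim that either bound is optimal.

The proof has some resemblance to that of Koepke and Schindler \cite{KS}. They use the definability property to show that elementary embeddings commute with iteration maps and shift critical points to critical points, and they use covering to show that an $\omega$-closed embedding cannot produce many critical points. We work inside the illfounded ultrapower by a weakly normal ultrafilter. There we find a long iteration whose maps shift its critical points. We show that these maps commute with the maps between hulls of $K$, and then contradict covering. The next section defines the relevant ``shift systems'' and proves that there are none. The last section constructs one from the failure of either theorem.

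We use the premice and iteration trees of \cite{outline}, and the core model $K$ of \cite{CMIP} and \cite{JS}. We write $M||\xi$ for the passive initial segment of $M$ of height $\xi$. The results on $K$ which we quote were first proved from an auxiliary large cardinal hypothesis. As usual, we read them in the setting of \cite{JS}, which eliminates it.

\section{Shift systems.}

\begin{convention}
For the rest of the paper, $\lambda$ is regular, $\kappa=\lambda^+$, $\Omega=\kappa^+$, and $U$ is a weakly normal ultrafilter on $\kappa$ as in Lemma \ref{KK}. We set
$$S=\{\tau<\Omega \colon \cf(\tau)=\kappa\}.$$
We let $j \colon V\rightarrow\A$ be the ultrapower by $U$. Elements of $\A$ are called {\em internal}. An internal set is {\em small} if it has size at most $j(\lambda)$ in $\A$, and {\em tiny} if it has size less than $j(\lambda)$ in $\A$.
\end{convention}

The model $\A$ is illfounded. Notions such as ``ordinal'' or ``iterable,'' when applied to internal objects, are meant in the sense of $\A$.

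Let $a\in H_\Omega$, and let $\chi$ be a large regular cardinal. Pick a continuous increasing chain $(X_\alpha \colon \alpha<\kappa)$ of elementary submodels of $H_\chi$ of size $\lambda$ with $\alpha\cup\{a\}\subset X_\alpha$. Let $\pi_\alpha$ invert the transitive collapse of $X_\alpha$, and set
$$a_\alpha=\pi_\alpha^{-1}(a), \qquad e(a)=[\alpha\mapsto a_\alpha]_U.$$
Any two chains give the same $a_\alpha$ on a club, so $e(a)$ is well-defined. It is small. The map $e$ is $\Sigma_0$-elementary, and if $M\in H_\Omega$ is a transitive structure, then $e\upharpoonright M \colon M\rightarrow e(M)$ is fully elementary. We have $e\upharpoonright\kappa=j\upharpoonright\kappa$ and $e(\kappa)=[\mathrm{id}]_U$. On ordinals, $e$ is given by the canonical functions, and (3) below is known (cf.~\cite{DD}, \cite{cox}).

\begin{lemma}\label{basic}
(1) If $\tau\in S$, then $e''\tau$ is cofinal in $e(\tau)$, and $e(\tau)$ has cofinality $j(\lambda)$ in $\A$.

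(2) Every small set is the union of $\kappa$ many tiny sets.

(3) $e''\Omega$ is cofinal in $j(\kappa)$.
\end{lemma}

{\sc Proof.} Weak normality says that $j''\kappa$ is cofinal in $[\mathrm{id}]_U$, and $[\mathrm{id}]_U$ has cofinality $j(\lambda)$ in $\A$. If $g \colon \kappa\rightarrow\tau$ is increasing and cofinal, then so is $e(g) \colon [\mathrm{id}]_U\rightarrow e(\tau)$, and $e(g)(j(\beta))=e(g(\beta))$. This gives (1). It also follows that the linear order $j(\lambda)$ has cofinality $\kappa$ in $V$, which gives (2).

If (3) fails, then by (2) some tiny set $t$ contains $e(\xi)$ for unboundedly many $\xi<\Omega$. Let $\tau\in S$ be a limit of such $\xi$. Then $t\cap e(\tau)$ is cofinal in $e(\tau)$, contrary to (1).
\done{Lemma \ref{basic}}

Let $S'\subset S$ be stationary. A {\em continuous system} over $S'$ consists of small sets $Z_\tau$ and commuting internal injections $i_{\tau\tau'} \colon Z_\tau\rightarrow Z_{\tau'}$, for $\tau\leq\tau'$ in $S'$, such that
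$$Z_{\tau'}=\bigcup\{\ran(i_{\tau\tau'}) \colon \tau\in S'\cap\tau'\}$$
whenever $\tau'\in S'$ is a limit point of $S'$. The system as a whole need not be internal. Its restriction to a stationary subset of $S'$ is again continuous.

A small set may have $\Omega$ many elements as seen from $V$, so the usual counting arguments about long iterations do not apply in $\A$. The following lemma replaces them.

\begin{lemma}\label{pigeon}
Let $(Z_\tau,i_{\tau\tau'})$ be a continuous system over $S'$ of internal ordinals and order-preserving maps. For $\tau\in S'$, let $x_\tau\in Z_\tau$ have cofinality $j(\lambda)$ in $\A$. Suppose that

(a) $i_{\tau\tau'}''x_\tau\subset x_{\tau'}$ for $\tau<\tau'$, and

(b) if $\tau'\in S'$ is a limit point of $S'$, then $\bigcup_{\tau<\tau'} i_{\tau\tau'}''x_\tau$ is cofinal in $x_{\tau'}$.

\noindent Then there is a stationary $S^*\subset S'$ such that $i_{\tau\tau'}(x_\tau)=x_{\tau'}$ for all $\tau<\tau'$ in $S^*$.
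\end{lemma}

{\sc Proof.} By continuity and Fodor's lemma there are $\tau_0$ and a stationary $S^*\subset S'$ such that for $\tau\in S^*$ we may write $x_\tau=i_{\tau_0\tau}(c_\tau)$. If $\tau<\tau'$ and $c_{\tau'}<c_\tau$, then $i_{\tau_0\tau}(c_{\tau'})<x_\tau$, and (a) gives $x_{\tau'}<x_{\tau'}$. Hence the $c_\tau$ are nondecreasing. It suffices to show that they are eventually constant.

Suppose not. By Lemma \ref{basic} (2), some tiny $t\subset Z_{\tau_0}$ contains $c_\tau$ for unboundedly many $\tau\in S^*$. We can then find $\tau'\in S^*$ such that $c_\tau\in t\cap c_{\tau'}$ for unboundedly many $\tau<\tau'$. The set
$$i_{\tau_0\tau'}''(t\cap c_{\tau'})$$
is a tiny subset of $x_{\tau'}$, and it contains $i_{\tau\tau'}(x_\tau)$ for all those $\tau$. By (a) and (b) it is cofinal in $x_{\tau'}$. But $x_{\tau'}$ has cofinality $j(\lambda)$ in $\A$.
\done{Lemma \ref{pigeon}}

From now on we assume that there is no inner model with a Woodin cardinal.

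\begin{defn}\label{shift}
Let $\Omega$ be inaccessible in $K$, and let $S'\subset S$ be a stationary set of cardinals of $K$. A {\em shift system} is a continuous system $(Q_\tau,i_{\tau\tau'})$ over $S'$ together with internal maps $k_\tau$ such that for all $\tau<\tau'$ in $S'$:

(a) $Q_\tau$ is a passive premouse with largest cardinal $e(\tau)$,

(b) $i_{\tau\tau'} \colon Q_\tau\rightarrow Q_{\tau'}$ is cofinal and elementary, with critical point $e(\tau)$,

(c) $k_\tau \colon e(K||\tau^{+K})\rightarrow Q_\tau$ is cofinal and elementary, and

(d) $k_\tau$ and $k_{\tau'}$ agree on $e(K||\tau)$.
\end{defn}

\begin{thm}\label{noshift}
There is no shift system.
\end{thm}

The proof is related to those of the universality theorem of \cite{SS} and of the covering lemma for stacks of \cite{JSSS}. It uses two known facts.

\begin{lemma}\label{Kfacts}
Let $\gamma\geq\omega_2$ be a cardinal of $K$.

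(1) $\cf(\gamma^{+K})\geq|\gamma|$ (cf.~\cite[Theorem 1.1]{JS}).

(2) If $P$ is a sound and countably iterable premouse which extends $K||\gamma$, and if $\rho_\omega(P)=\gamma$, then $P$ is an initial segment of $K$ (cf.~\cite[\S 3]{GSS}).
\end{lemma}

{\sc Proof} of Theorem \ref{noshift}. Suppose that we are given a shift system. Write
$$e_\tau=k_\tau\circ e \colon K||\tau^{+K}\rightarrow Q_\tau.$$
This map is elementary. As $k_\tau(e(\tau))=e(\tau)$, clause (d) yields
\begin{equation}\label{restrict}
e_{\tau'}(A\cap\tau')\cap e(\tau)=e_\tau(A\cap\tau)
\end{equation}
for all $A\in\Pow(\Omega)\cap K$ and all $\tau\leq\tau'$ in $S'$.

\begin{claim}\label{threshold}
For every $A\in\Pow(\Omega)\cap K$ there is some $\tau_A\in S'$ such that
$$i_{\tau\tau'}(e_\tau(A\cap\tau))=e_{\tau'}(A\cap\tau')$$
whenever $\tau_A\leq\tau\leq\tau'$ are in $S'$.
\end{claim}

{\sc Proof} of Claim \ref{threshold}. By continuity and Fodor's lemma there is some $\tau_A$ such that $e_{\tau^*}(A\cap\tau^*)\in\ran(i_{\tau_A\tau^*})$ for unboundedly many $\tau^*\in S'$. Fix such a $\tau^*>\tau'$. The preimage of this set under $i_{\tau\tau^*}$ is its intersection with the critical point $e(\tau)$, which is $e_\tau(A\cap\tau)$ by (\ref{restrict}). The same holds for $\tau'$, and the maps commute.
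\done{Claim \ref{threshold}}

Set $\theta=\Omega^{+K}$. By the claim, $A$ is determined by $\tau_A$ and $A\cap\tau_A$. Hence $|\theta|=\Omega$, and so $\cf(\theta)=\Omega$ by Lemma \ref{Kfacts} (1).

Write $K||\theta$ as the union of a continuous increasing chain $(Y_\xi \colon \xi<\Omega)$ of elementary substructures of size $\kappa$, with $\sup(Y_\xi\cap\theta)\in Y_{\xi+1}$. After intersecting $S'$ with a club, we may assume for all $\tau\in S'$ that $Y_\tau\cap\Omega=\tau$, and that $\tau_A<\tau$ for all $A\in\Pow(\Omega)\cap Y_\tau$. Since $\tau$ is a cardinal of $K$, condensation (cf.~\cite[Theorem 5.1]{outline}) shows that $Y_\tau$ collapses to $K||\theta_\tau$ for some $\theta_\tau\leq\tau^{+K}$. Notice that $\theta_\tau\in S$. For $\tau<\tau'$ let
$$\sigma_{\tau\tau'} \colon K||\theta_\tau\rightarrow K||\theta_{\tau'}$$
be induced by the inclusion. Its range is bounded. Every element of $K||\theta_\tau$ is coded by a set $A\cap\tau$ with $A\in\Pow(\Omega)\cap Y_\tau$, and $\sigma_{\tau\tau'}(A\cap\tau)=A\cap\tau'$. Claim \ref{threshold} therefore gives
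\begin{equation}\label{commute}
i_{\tau\tau'}\circ e_\tau\upharpoonright(K||\theta_\tau)=e_{\tau'}\circ\sigma_{\tau\tau'}.
\end{equation}

\begin{claim}\label{top}
We have $\theta_\tau<\tau^{+K}$ for all $\tau\in S'$. Moreover, there is a stationary $S^*\subset S'$ such that $i_{\tau\tau'}(e_\tau(\theta_\tau))=e_{\tau'}(\theta_{\tau'})$ for all $\tau<\tau'$ in $S^*$.
\end{claim}

{\sc Proof} of Claim \ref{top}. Let $x_\tau=\sup k_\tau''e(\theta_\tau)$, as computed in $\A$. By Lemma \ref{basic} (1), $x_\tau$ has cofinality $j(\lambda)$ in $\A$, and $e_\tau''\theta_\tau$ is cofinal in it. By (\ref{commute}),
\begin{equation}\label{bounded}
i_{\tau\tau'}''x_\tau \mbox{ is a bounded subset of } x_{\tau'} \mbox{ for } \tau<\tau'.
\end{equation}
As $i_{\tau\tau'}$ is cofinal, it follows that $x_\tau\in Q_\tau$. As $k_\tau$ is cofinal, we then get $\theta_\tau<\tau^{+K}$.

If $\tau'$ is a limit point of $S'$, then $\theta_{\tau'}=\bigcup_{\tau<\tau'}\sigma_{\tau\tau'}''\theta_\tau$. So by (\ref{commute}), hypothesis (b) of Lemma \ref{pigeon} holds too. That lemma gives a stationary $S^*$ on which $i_{\tau\tau'}(x_\tau)=x_{\tau'}$.

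It remains to see that $x_\tau=e_\tau(\theta_\tau)$ for $\tau\in S^*$. By (\ref{bounded}), $i_{\tau\tau'}$ is discontinuous at $x_\tau$, so $x_\tau$ has cofinality $e(\tau)$ in $Q_\tau$. Let $f \colon \eta\rightarrow\theta_\tau$ be an increasing cofinal function in $K$, where $\eta\leq\tau$. Then $e_\tau(f)$ maps $\sup k_\tau''e(\eta)$ cofinally into $x_\tau$. Hence $\eta=\tau$, and
$$x_\tau=\sup e_\tau(f)''e(\tau)=e_\tau(\theta_\tau).$$
\done{Claim \ref{top}}

For $\tau\in S^*$, let $P_\tau$ be the shortest initial segment of $K$ of height at least $\theta_\tau$ with $\rho_\omega(P_\tau)=\tau$. By Claim \ref{top},
$$i_{\tau\tau'}(e_\tau(P_\tau))=e_{\tau'}(P_{\tau'}).$$
By soundness, every element of $P_\tau$ is definable over $P_\tau$ from ordinals $\xi<\tau$, and for such $\xi$ we have $i_{\tau\tau'}(e_\tau(\xi))=e_{\tau'}(\xi)$. Thus
$$e_{\tau'}^{-1}\circ i_{\tau\tau'}\circ e_\tau \colon P_\tau\rightarrow P_{\tau'}$$
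is a well-defined elementary embedding. These embeddings commute, and by (\ref{commute}) they extend the maps $\sigma_{\tau\tau'}$.

Let $P$ be the direct limit of the $P_\tau$, formed in $V$. Every countable elementary substructure of $P$ embeds into some $P_\tau$. So $P$ is wellfounded and countably iterable. It is a sound premouse which extends $K||\theta$, and $\rho_\omega(P)=\Omega$. By Lemma \ref{Kfacts} (2), $P$ is an initial segment of $K$. But then $\theta$ is not a cardinal of $K$.
\done{Theorem \ref{noshift}}

\section{The main results.}

Fix a soundness witness $W$ for $K||\Omega$. Thus $W$ is a universal weasel which extends $K||\Omega$ and has the definability property at all ordinals below $\Omega$. In the setting of \cite{JS} it is a set, and we take $\chi$ with $W\in H_\chi$.

For the next two lemmas, let $X\prec H_\chi$ be such that $W,\kappa\in X$, ${}^\omega X\subset X$, $|X|<\kappa$, and $X\cap\kappa=\alpha\in\kappa$. Let $\pi$ invert the transitive collapse of $X$, and set $\bar K=\pi^{-1}(K||\Omega)$. Then $\bar K$ and $W$ agree below $\alpha$. Let $\T$ be the tree on $W$ which arises from the comparison with $\bar K$.

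We quote the following from Mitchell, Schimmerling and Steel \cite{MSS}. It consists of the first statement of their main induction and the weasel case of the second.

\begin{lemma}\label{MSS}
(1) $\bar K$ does not move in the comparison, and it is an initial segment of the last model of $\T$, up to the top predicate.

(2) Let $\gamma\geq\alpha$ be a cardinal of $\bar K$ with $\gamma^{+\bar K}\in\bar K$. Let $\beta$ be least such that $\gamma<\nu(E^\T_\beta)$, or the last index of $\T$ if there is no such $\beta$. Suppose that $[0,\beta]_\T$ does not drop, and that $\M^\T_\beta$ and $\bar K$ have the same subsets of $\gamma$. Let $W'$ be the ultrapower of $\M^\T_\beta$ by the extender of length $\pi(\gamma)$ derived from $\pi$. Then the phalanx $(W,W',\pi(\gamma))$ is iterable.
\end{lemma}

The next lemma is the place where the definability property is used. The argument at its end is the one of \cite[Theorem 7.1]{CMIP}.

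\begin{lemma}\label{gap}
Suppose that $[0,\beta]_\T$ does not drop. If $\beta>0$, let $\mu=\crit(i^\T_{0\beta})$ and $\gamma=i^\T_{0\beta}(\mu)$. If $\beta=0$, let $\gamma=\alpha$. Set $M=\M^\T_\beta$. Then there is no cardinal $\eta$ of $\bar K$ such that $M||\gamma^{+M}=\bar K||\eta$.
\end{lemma}

{\sc Proof.} Suppose that there is one. We may replace $\beta$ by the least $\beta'\leq_\T\beta$ such that $i^\T_{\beta'\beta}$ is the identity on $\gamma+1$. Then the critical point of each extender used along $[0,\beta]_\T$ is at most the current image of $\mu$. It follows that $\nu(E^\T_\xi)\leq\gamma$ for all $\xi<\beta$. By the agreement of $M$ with $\bar K$, we have $\gamma<\nu(E^\T_\beta)$ if $E^\T_\beta$ exists. Also $\gamma\geq\alpha$, because all extenders of $\T$ have length at least $\alpha$.

So Lemma \ref{MSS} (2) applies. Let $\tilde\pi \colon M\rightarrow W'$ be the ultrapower map, and set
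$$\delta=\pi(\gamma), \qquad \sigma=\tilde\pi\circ i^\T_{0\beta}, \qquad \mu_0=\crit(\sigma).$$
Then $\mu_0\leq\alpha$ and $\sigma(\mu_0)\leq\delta$. Moreover, $\delta$ is a limit cardinal of $K$. (If $\beta=0$, then $\alpha$ is a cardinal of $K$, so $\kappa$ cannot be a successor cardinal of $K$.)

Compare $W$ with $(W,W',\delta)$. Both sides reach the same weasel $R$ without dropping, and $\sigma$ and the two branch embeddings have a thick set of common fixed points. If $R$ were above $W$ on the phalanx side, then by the definability property the two embeddings of $W$ into $R$ would agree on $K||\Omega$. The first extenders along the two branches would then be compatible, which is impossible. So we get $i \colon W\rightarrow R$ and $k \colon W'\rightarrow R$ with $k\upharpoonright\delta=\mathrm{id}$, and the definability property gives
$$i\upharpoonright(K||\Omega)=k\circ\sigma\upharpoonright(K||\Omega).$$
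The first extender $G$ along the branch of $i$ thus has critical point $\mu_0$, and its length exceeds $\delta$. For every $f \colon \mu_0\rightarrow\mu_0$ in $K$,
$$i_G(f)(\mu_0)\leq i(f)(\mu_0)=\sigma(f)(\mu_0)<\delta.$$
By the initial segment condition, $G\upharpoonright\xi\in K$ for all $\xi<\delta$. These extenders witness that $\mu_0$ is a Shelah cardinal in $K$, and hence a Woodin cardinal. This is a contradiction.
\done{Lemma \ref{gap}}

{\sc Proof} of Theorem \ref{thm1}. Let $\lambda^{\aleph_0}=\lambda$. Under our assumption that there is no inner model with a Woodin cardinal, we shall produce a shift system.

In the definition of $e$ we may use chains in which every $X_{\alpha+1}$ is closed under $\omega$-sequences. Then $X_\alpha$ is so closed whenever $\cf(\alpha)=\lambda$. The last two lemmas therefore apply to $X_\alpha$ for $U$-almost all $\alpha$. Set
$$\N=\bigcup_{\xi<\Omega}e(K||\xi).$$
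By Lemma \ref{basic} (3), $\N$ has height $j(\kappa)$.

Let $\xi<\Omega$. By Lemma \ref{MSS} (1) and \L o\'s's theorem, iterating $j(W)$ by least disagreement below $e(\xi)$ gives an internal tree $\T_\xi$ whose last model agrees with $e(K||\xi)$. These trees extend one another. We now write $\T$ for their union, which need not be internal, and $\M_\beta$, $E_\beta$ for its models and extenders. Each $\lh(E_\beta)$ is a cardinal of $\N$. If $[0,\beta]_\T$ drops, then $\M_\beta$ is small.

If $[0,\beta]_\T$ does not drop, define $\gamma_\beta$ as in Lemma \ref{gap}, with $\gamma_0=e(\kappa)$. Applying that lemma to chains which contain a sufficiently large $\xi$ with $K||\xi\prec K||\Omega$, we see that
\begin{equation}\label{star}
\M_\beta||\gamma_\beta^{+\M_\beta}\neq\N||\eta \mbox{ for all cardinals } \eta \mbox{ of } \N.
\end{equation}
If $\beta>0$ and $\mu=\crit(i^\T_{0\beta})$, then $\mu^{+j(W)}$ lies below the length of an extender of $\T$. Hence $\mu^{+j(W)}$ is small, and so is its image $\gamma_\beta^{+\M_\beta}$.

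\begin{claim}\label{long}
The lengths of the extenders of $\T$ are cofinal in $j(\kappa)$.
\end{claim}

{\sc Proof} of Claim \ref{long}. Otherwise $\T$ has a last model $\M_\beta$, and $\N=\M_\beta||j(\kappa)$. Then $\M_\beta$ is not small, so $[0,\beta]_\T$ does not drop. If $\beta>0$, we just saw that $\gamma_\beta^{+\M_\beta}<j(\kappa)$. If $\beta=0$, then $e(\kappa)$ is a cardinal of $j(W)$. In this case $\kappa$ is a limit cardinal of $W$, and again $\gamma_\beta^{+\M_\beta}<j(\kappa)$. Either way, (\ref{star}) fails.
\done{Claim \ref{long}}

In particular $\N$ has no largest cardinal, so $\Omega$ is inaccessible in $K$. As $\Omega$ is not Woodin in $K$, we may fix $A\in\Pow(\Omega)\cap K$ such that in $K$ no $\mu<\Omega$ is $A$-strong up to $\Omega$.

For $\xi<\Omega$, let $\ell(\xi)$ be the least $\beta$ with $\lh(E_\beta)\geq e(\xi)$. Let $S_0$ be the set of all $\tau\in S$ such that
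$$(K||\tau,A\cap\tau)\prec(K||\Omega,A)$$
and the lengths of the extenders of $\T$ are cofinal in $e(\tau)$. By Lemma \ref{basic}, $S\setminus S_0$ is nonstationary. For $\tau\in S_0$, $\ell(\tau)$ is a limit ordinal in which $\ell''\tau$ is cofinal. Write $M_\tau=\M_{\ell(\tau)}$.

\begin{claim}\label{branch}
There is a stationary $S_1\subset S_0$ such that for all $\tau<\tau'$ in $S_1$ we have $\ell(\tau)<_\T\ell(\tau')$, with no drop in between.
\end{claim}

{\sc Proof} of Claim \ref{branch}. Let $\tau\in S_0$. The set $e(A\cap\tau)$ belongs to $\N$, and so to all sufficiently late models of $\T$. As it is a subset of $e(\tau)$, it belongs to $M_\tau$. Pick $\beta_\tau<_\T\ell(\tau)$ beyond the last drop on this branch such that
$$e(A\cap\tau)\in\ran(i^\T_{\beta_\tau\ell(\tau)}).$$
(For type III models we use the canonical extensions of the iteration maps to the unsquashed structures.) By Fodor's lemma there are $\xi_0$ and a stationary $S_1\subset S_0\setminus(\xi_0+1)$ such that $\beta_\tau<\ell(\xi_0)$ for all $\tau\in S_1$.

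Let $\tau<\tau'$ be in $S_1$, and suppose that $\ell(\tau)$ is not on the branch to $\ell(\tau')$. That branch is internal and closed, so it has a largest element $\beta<\ell(\tau)$, and $\beta\geq\beta_{\tau'}$. Let $E$ be the extender which is applied to $\M_\beta$ along it, and let $\mu=\crit(E)$. Then $\mu<e(\tau)\leq\nu(E)$. Write $B=e(A\cap\tau')$. As $B\in\ran(i^\T_{\beta\ell(\tau')})$, and all later critical points on the branch are at least $\nu(E)$, we have
$$i_E(B\cap\mu)\cap e(\tau)=B\cap e(\tau)=e(A\cap\tau).$$
By the initial segment condition, $E\upharpoonright\eta\in e(K||\tau)$ for all $\eta<e(\tau)$. So $\mu$ is $e(A\cap\tau)$-strong up to $e(\tau)$ in $e(K||\tau)$. This contradicts $\tau\in S_0$ and the choice of $A$.
\done{Claim \ref{branch}}

For $\tau<\tau'$ in $S_1$, let $i_{\tau\tau'} \colon M_\tau\rightarrow M_{\tau'}$ be the branch embedding. Its critical point is at least $e(\tau)$. If the branches to the $M_\tau$ drop, let $Z_\tau$ be the set of ordinals in the domain of $i_{\tau\tau'}$. If they do not, let $Z_\tau=\gamma_{\ell(\tau)}+1$. In the second case $\gamma_{\ell(\tau)}\geq e(\tau)$ by (\ref{star}), because $M_\tau$ and $\N$ agree below their common limit cardinal $e(\tau)$.

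In both cases $Z_\tau$ is small, $e(\tau)\in Z_\tau$, and the $Z_\tau$ form a continuous system. Lemma \ref{pigeon}, applied with $x_\tau=e(\tau)$, gives a stationary $S_2\subset S_1$ such that
$$\crit(i_{\tau\tau'})=e(\tau) \quad\mbox{and}\quad i_{\tau\tau'}(e(\tau))=e(\tau')$$
for all $\tau<\tau'$ in $S_2$. Then $M_\tau$ has the same subsets of $e(\tau)$ as $M_{\tau'}$, and so as $\N$. Therefore
$$Q_\tau=M_\tau||e(\tau)^{+M_\tau}$$
is equal to $e(K||\tau^{+K})$. Branch embeddings are continuous at the successor of their critical point, so $i_{\tau\tau'}$ maps $Q_\tau$ cofinally and elementarily into $Q_{\tau'}$. With $k_\tau=\mathrm{id}$ we have a shift system over $S_2$, contrary to Theorem \ref{noshift}.
\done{Theorem \ref{thm1}}

Without countable closure, both sides of the comparison may move. This is why Definition \ref{shift} includes the maps $k_\tau$.

\bigskip
{\sc Proof} of Theorem \ref{thm2}. Suppose that there is no inner model with $o(\mu)=\mu^{++}$. We use the following standard consequences (cf.~\cite{mitchell}, \cite{zeman}). All extenders of iterable premice are normal measures, and normal iterations are linear, with increasing critical points. The indices of the total measures of $K$ on $\mu$ are bounded in $\mu^{++K}$. Every elementary embedding of $K$ into a transitive class is the map of a normal iteration.

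In this proof a {\em mouse} is a passive iterable premouse which satisfies ${\sf ZFC}^-$. We write $M\leq^*N$ if in the comparison of $M$ with $N$ the $M$-side does not drop and ends in an initial segment of the last model of the $N$-side. Any two mice are comparable in this sense. If $M\leq^*N$ and all critical points of the comparison are at least $\mu$, then $\Pow(\mu)\cap M\subset N$.

If $\Omega$ is a limit cardinal of $K$, let $C$ be the set of double successor cardinals of $K$ in $(\kappa,\Omega)$. Otherwise let $C$ be the set of $\xi\in(\kappa,\Omega)$ with $K||\xi\prec K||\Omega$. Write $N_\xi=e(K||\xi)$ for $\xi\in C$.

\begin{claim}\label{cofinal}
If $F$ is a small internal mouse, then $F\leq^*N_\xi$ for arbitrarily large $\xi\in C$.
\end{claim}

{\sc Proof} of Claim \ref{cofinal}. Suppose not. Discarding an initial segment of $C$, we have $N_\xi\leq^*F$ for all $\xi\in C$. Each of these comparisons is internal, its length is less than $j(\kappa)$, and its models are small.

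\medskip
{\em Case 1.} $\Omega=\gamma^{+K}$, where $\gamma$ is a successor cardinal of $K$.

Fix $\xi_0\in C$ above the indices of all total measures of $K||\Omega$. Let $F'$ be the last iterate of $F$ in the comparison with $N_{\xi_0}$, and let $\xi>\xi_0$ be in $C$. As $\gamma$ is regular in $K$, the comparison with $N_{\xi_0}$ is an initial part of the comparison with $N_\xi$. After that part, the $N_\xi$-side cannot move, as it would have to drop. Nor can the $F$-side use a measure with an index inside the iterate of $N_\xi$, as that index would become a cardinal above the largest one. Hence $e(\xi)$ is at most the height of $F'$ for all $\xi$. This contradicts Lemma \ref{basic} (3).

\medskip
{\em Case 2.} $\Omega=\gamma^{+K}$, where $\gamma$ is a limit cardinal of $K$.

Run the comparison of $F$ with $N_\xi$ up to the first stage at which the models agree below $\gamma'=\sup k''e(\gamma)$, where $k$ is the current embedding on the $N_\xi$-side. Let $F'$ be the current iterate of $F$. Both $F'$ and $k\upharpoonright e(\gamma)$ depend only on $F$ and $e(K||\gamma)$, and not on $\xi$. All later critical points are at least $\gamma'$. So if $A\in\Pow(\gamma)\cap K||\xi$, then $k(e(A))\cap\gamma'\in F'$. Thus $e(A)$ belongs to the small set
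$$\{(k\upharpoonright e(\gamma))^{-1}[B] \colon B\in F'\}.$$
Every ordinal below $\Omega$ is coded by such an $A$. So $e''\Omega$ is bounded in $j(\kappa)$, which is again a contradiction.

\medskip
{\em Case 3.} $\Omega$ is a limit cardinal of $K$.

Let $\xi<\xi'$ be in $C$. Since $\xi$ is a double successor cardinal of $K$, the comparison with $N_\xi$ is an initial part of the one with $N_{\xi'}$, and the remaining critical points lie above the iterate of $N_\xi$. So we may take the union of all these comparisons. The $F$-side moves cofinally often in it, as all its models are small.

By Lemma \ref{basic}, all but nonstationarily many $\tau\in S$ are limit points of $C$ such that all the models in the comparisons with the $N_\xi$, for $\xi<\tau$, have height less than $e(\tau)$. For such $\tau$, consider the first stage at which the two sides agree below $e(\tau)$. This stage is the supremum of the lengths of those comparisons, and all later critical points are at least $e(\tau)$. Let $M_\tau$ be the iterate of $F$ at this stage. Let $k_\tau$ be the embedding on the other side, restricted to $e(K||\tau^{+K})$, and let $Q_\tau$ be the image of that model. Then $k_\tau''e(\tau)\subset e(\tau)$, and (c) and (d) of Definition \ref{shift} hold.

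Apply Fodor's lemma to the last drop before $M_\tau$. We get a stationary set on which the iteration maps $i_{\tau\tau'} \colon M_\tau\rightarrow M_{\tau'}$ are defined. They form a continuous system. By Lemma \ref{pigeon} we may shrink the set so that $\crit(i_{\tau\tau'})=e(\tau)$ and $i_{\tau\tau'}(e(\tau))=e(\tau')$.

Neither side drops after the stage of $M_\tau$. Hence $M_\tau$ and $Q_\tau$ have the same subsets of $e(\tau)$, and $e(\tau)$ is regular in $Q_\tau$. If $\tau$ were singular in $K$, then $e(\tau)=\sup k_\tau''e(\tau)$ would be singular in $Q_\tau$. So $\tau$ is regular in $K$, and thus $k_\tau(e(\tau))=e(\tau)$. It follows that $Q_\tau=M_\tau||e(\tau)^{+M_\tau}$. We have obtained a shift system, contrary to Theorem \ref{noshift}.
\done{Claim \ref{cofinal}}

By \L o\'s's theorem, the claim says the following. If $F(\alpha)$ is a mouse of size at most $\lambda$ for $U$-almost all $\alpha$, then there are arbitrarily large $\xi\in C$ such that
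\begin{equation}\label{dominate}
F(\alpha)\leq^*(K||\xi)_\alpha \mbox{ for $U$-almost all } \alpha.
\end{equation}
Notice that $(K||\xi)_\alpha$ agrees with $K$ below $\alpha$ and has $\alpha$ as a cardinal.

Suppose first that $\kappa=\mu^{+K}$. Let $F(\alpha)=K||\beta$, where $\alpha<\beta<\kappa$ and $K||\beta\prec K||\kappa$. The indices of the total measures of $K$ on cardinals below $\mu$ are bounded in $\kappa$. So for almost all $\alpha$, all critical points of the comparison in (\ref{dominate}) are at least $\mu$. But then $(K||\xi)_\alpha$ contains a wellorder of $\mu$ of type $\alpha$, which is absurd.

Hence $\kappa$ is inaccessible in $K$, and almost every $\alpha$ is a limit cardinal of $K$. Apply (\ref{dominate}) with $F(\alpha)=K||\alpha^{+K}$. We get $\xi_0$ such that
$$\Pow(\alpha)\cap K\subset(K||\xi_0)_\alpha$$
for almost all $\alpha$. For these $\alpha$, let $G_\alpha$ be the $(\alpha,\kappa)$-extender over $K$ derived from $\pi_\alpha \colon (K||\xi_0)_\alpha\rightarrow K||\xi_0$. Let $W_\alpha$ be the ultrapower of $K$ by its measure of order zero on $\alpha$ if there is one, and let $W_\alpha=K$ otherwise. Then $\alpha$ is not measurable in $W_\alpha$, and $G_\alpha$ is an extender over $W_\alpha$.

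The model $\Ult(W_\alpha,G_\alpha)$ agrees with $K$ below $\kappa$, as $[a,f]\mapsto\pi_\alpha(f)(a)$ maps its version of $K||\alpha$ onto $K||\kappa$. It must be illfounded. For otherwise the natural embedding of $K$ into it would be an iteration map with critical point $\alpha$, and the first measure used would give a disagreement below $\kappa$.

Let $F(\alpha)$ now be the transitive collapse of a hull of size $\lambda$ of a large level of $W_\alpha$. We choose the hull so that it contains $\alpha^{+K}+1$ as a subset and contains the functions in an infinite descending sequence of this ultrapower. Then $\Ult(F(\alpha),G_\alpha)$ is illfounded.

Apply (\ref{dominate}) once more, with some $\xi>\xi_0$. Fix $\alpha$ such that $F(\alpha)\leq^*(K||\xi)_\alpha$ and such that $\pi \colon (K||\xi)_\alpha\rightarrow K||\xi$ extends the map which defined $G_\alpha$. The comparison gives an elementary embedding $l \colon F(\alpha)\rightarrow Q$, where $Q$ is an initial segment of an iterate of $(K||\xi)_\alpha$. All its critical points are at least $\alpha$, and $l(\alpha)=\alpha$, as $\alpha$ is not measurable in $F(\alpha)$. Copy the iteration of $(K||\xi)_\alpha$ onto $K||\xi$ by $\pi$. This yields an elementary embedding $\pi'$ of $Q$ into a transitive model which agrees with $\pi$ on $\Pow(\alpha)\cap K$. Then
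$$[a,f]\mapsto\pi'(l(f))(a)$$
embeds $\Ult(F(\alpha),G_\alpha)$ into that transitive model. This is a contradiction.
\done{Theorem \ref{thm2}}

\end{document}
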